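\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[The Fefferman--Stein inequality for arbitrary measures]{The Fefferman--Stein maximal inequality\\ for arbitrary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the centered Hardy--Littlewood maximal operators of all Radon measures on $\R^d$ satisfy the Fefferman--Stein vector-valued inequality. For cubes, and for every polyhedral norm, the inequality holds on $L^p(\ell^q)$ for all $1<p,q<\infty$, uniformly in the measure. We derive this from a maximal inequality of Carleson type for $p=\infty$. For every other norm, including the Euclidean norm when $d\ge2$, it holds for $p\le q$ and fails for all $p>q$, even for a measure with a smooth positive bounded density. We also find the sharp rate of this failure.
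\end{abstract}

\maketitle

\section{\textbf{Introduction}}

\subsection{Motivation}

Much of the theory of the Triebel--Lizorkin spaces $\dot F_p^{s,q}$ rests on the theorem of Fefferman and Stein \cite{FS} that the Hardy--Littlewood maximal operator is bounded on $L^p(\ell^q)$ for $1<p,q<\infty$; see \cite{FJ}. At $p=\infty$ boundedness fails. It is replaced by exponential integrability \cite{FS}, and by the Carleson-type inequality of Park \cite{Pa}, which is suited to $\dot F_\infty^{s,q}$. These are results about Lebesgue measure.

The scalar maximal theorem needs no assumption on the measure. Fix a norm $\|\cdot\|$ on $\R^d$, with closed balls $B(x,r)$. For a Radon measure $\mu$ and $x\in\supp\mu$ put
\[
\M_\mu f(x):=\sup_{r>0}\,\langle f\rangle_{B(x,r)},\qquad \langle f\rangle_B:=\frac1{\mu(B)}\int_B|f|\,d\mu .
\]
The Besicovitch covering theorem holds for every norm (see \cite{FL}). It provides $C_d\ge1$ such that, for every Radon measure $\nu$ and every finite positive measure $\sigma$,
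\begin{equation}\label{bes}
\nu\Big\{x\in\supp\nu:\ \sup_{r>0}\frac{\sigma(B(x,r))}{\nu(B(x,r))}>\lambda\Big\}\le \frac{C_d}{\lambda}\,\sigma(\R^d).
\end{equation}
Hence $\M_\mu$ is of weak type $(1,1)$ and is bounded on $L^p(\mu)$ for $p>1$, uniformly in $\mu$. The purpose of this paper is to decide whether the vector-valued inequality
\begin{equation}\label{fs}
\Big\|\Big(\sum_k(\M_\mu f_k)^q\Big)^{1/q}\Big\|_{L^p(\mu)}\le A\,\Big\|\Big(\sum_k|f_k|^q\Big)^{1/q}\Big\|_{L^p(\mu)}
\end{equation}
is equally universal.

Call the norm \emph{polyhedral} if its unit ball is a polytope, that is, if $\|x\|=\max_{\ell\in L}\ell(x)$ for a finite set $L$ of linear functionals. We show that \eqref{fs} always holds when $1<p\le q$, and that \emph{for $1<q<p<\infty$ it holds for every Radon measure if and only if the norm is polyhedral}. So it is true for cubes in all dimensions and false for discs in the plane.

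Constants implicit in ``$\lesssim$'' may depend on $d$, on $q$, on the number $\#L$ when the norm is assumed polyhedral, and on any parameter shown as a subscript. They never depend on the measure. All sets and functions are Borel.

\subsection{Maximal inequalities}

For $p>q$ the proof in \cite{FS} goes through the weighted estimate
\begin{equation}\label{dual}
\int(\M f)^q\,w\lesssim\int|f|^q\,\M w ,
\end{equation}
whose right side involves the uncentered operator. This argument works for any measure on the line, and for the dyadic maximal function of any measure. When $d\ge 2$ the uncentered operator of a general measure is unbounded, and the known results either assume doubling \cite{GLY} or change the operator. Sawano \cite{Sa1,Sa2} proved the strong and weak type vector-valued inequalities for all Radon measures when each $\int_B|f|\,d\mu$ is divided by $\mu(\kappa B)$ with a fixed $\kappa>1$. See \cite{Mu} for the dependence on $\kappa$ of the related weighted estimates. To our knowledge \eqref{fs} itself has remained undecided for $d\ge2$ and $p>q$. We begin with the negative answer.

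\begin{theorem}\label{counter}
Suppose that the norm is not polyhedral. Then there are a finite measure $\mu$ with a positive, bounded, $C^\infty$ density, and pairwise disjoint compact sets $Y_1,Y_2,\dots$, such that
\[
\Big(\sum_k(\M_\mu\chi_{Y_k})^q\Big)^{1/q}\notin L^p(\mu)\qquad\text{whenever }0<q<p\le\infty .
\]
In particular \eqref{fs} fails for this one measure for all $q<p$.
\end{theorem}

For polyhedral norms we start from the endpoint $p=\infty$. Park \cite{Pa} obtained his inequality by damping the averages over large cubes. A general measure has no natural length scale, so we damp according to the density of a set.

\begin{definition}
For $\epsilon>0$ and a set $E$ with $0<\mu(E)<\infty$, let
\[
\M_\mu^{E,\epsilon}f(x):=\sup_{r>0}\Big(\frac{\mu(E\cap B(x,r))}{\mu(B(x,r))}\Big)^{\epsilon}\langle f\rangle_{B(x,r)} .
\]
\end{definition}

If $\mu$ is Lebesgue measure, $E$ is a cube of side $2^{-k}$ and $x\in E$, the damping factor is comparable to $(1+2^kr)^{-\epsilon d}$, as in \cite{Pa}.

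Our geometric tool is a covering lemma. Besicovitch's theorem covers the \emph{centers} of a family of balls economically. We need to cover, around most centers, a whole concentric ball carrying a definite part of the mass.

\begin{lemma}\label{cover}
Let $\nu$ be a finite measure and $D\subset\supp\nu$. Let $B_x=B(x,r(x))$, where $r:D\to(0,\infty)$, and put
\[
h(y):=\int_D\frac{\chi_{B_x}(y)}{\nu(B_x)}\,d\nu(x).
\]
For each $0<\tau<1$ there is $S\subset D$ with $\nu(S)\lesssim\tau\,\nu(\R^d)$ such that the following hold for $x\in D\setminus S$.
\begin{enumerate}
\item For any norm, $h\ge\tau$ on $B(x,r(x)/2)$.
\item For a polyhedral norm, $h\ge\tau$ on every ball $B(x,s)$ with $\nu(B(x,s))\le\tau\,\nu(B_x)$.
\end{enumerate}
\end{lemma}

Part (2) is the only place where the shape of the balls enters our positive results. The next two theorems are the main ones.

\begin{theorem}\label{carleson}
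Let the norm be polyhedral, $1<q<\infty$ and $\epsilon>0$. For every Radon measure $\mu$ and every $E$ with $0<\mu(E)<\infty$,
\[
\frac1{\mu(E)}\int_E\sum_k\big(\M_\mu^{E,\epsilon}f_k\big)^q\,d\mu\ \lesssim_\epsilon\ \Big\|\M_\mu\Big(\sum_k|f_k|^q\Big)\Big\|_{L^\infty(E,\mu)} .
\]
\end{theorem}

Write $w^*$ for the nonincreasing rearrangement of $w$ with respect to $\mu$, and $w^{**}(t):=t^{-1}\int_0^tw^*$. For Lebesgue measure $(\M w)^*$ is comparable to $w^{**}$. The following estimate is therefore the rearranged form of \eqref{dual}.

\begin{theorem}\label{main}
Let the norm be polyhedral and $1<q<\infty$. For every Radon measure $\mu$ and every $w\ge0$,
\[
\int\sum_k(\M_\mu f_k)^q\,w\,d\mu\ \lesssim\ \int_0^\infty\Big(\sum_k|f_k|^q\Big)^*(t)\,w^{**}(t)\,dt .
\]
Consequently \eqref{fs} holds for $q\le p<\infty$ with $A\lesssim p^{1/q}$.
\end{theorem}

We next describe what survives for an arbitrary norm. For $\mathcal R\subset(0,\infty)$ let $\M_{\mu,\mathcal R}$ be the maximal operator with radii restricted to $\mathcal R$. For $K\subset\Z$ let $\mathcal R_K:=\bigcup_{i\in K}[2^i,2^{i+1})$.

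\begin{theorem}\label{anynorm}
Let the norm be arbitrary, let $\mu$ be a Radon measure, and let $1<q<\infty$.
\begin{enumerate}
\item For $\lambda>0$,
\[
\mu\Big\{\Big(\sum_k(\M_\mu f_k)^q\Big)^{1/q}>\lambda\Big\}\lesssim\frac1\lambda\int\Big(\sum_k|f_k|^q\Big)^{1/q}d\mu ,
\]
and \eqref{fs} holds for $1<p\le q$ with $A\lesssim_p1$.
\item If $\mathcal R=\{2^i:i\in\Z\}$ and $q\le p<\infty$, then $\M_{\mu,\mathcal R}$ satisfies \eqref{fs} with $A\lesssim p^{1/q}$.
\item If $\#K= N<\infty$ and $q\le p<\infty$, then $\M_{\mu,\mathcal R_K}$ satisfies \eqref{fs} with
\[
A\lesssim p^{1/q}(\log 2N)^{1/q-1/p}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The factor $(\log 2N)^{1/q-1/p}$ is optimal for every norm that is not polyhedral. For the Euclidean norm it is optimal even for consecutive scales, so the worst constant for radii in $[1,R]$ has exact order $(\log\log R)^{1/q-1/p}$ as $R\to\infty$. This is proved in Section \ref{sharp}.
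\end{remark}

Theorems \ref{counter}, \ref{main} and \ref{anynorm}(1) together give the characterization.

\begin{corollary}\label{iff}
For a norm on $\R^d$ the following are equivalent.
\begin{enumerate}
\item The norm is polyhedral.
\item For all $1<p,q<\infty$, inequality \eqref{fs} holds for all Radon measures with a constant independent of the measure.
\item For some $1<q<p<\infty$, every finite measure with a smooth positive density satisfies \eqref{fs} with some finite constant.
\end{enumerate}
\end{corollary}

The scalar theory shows no such dependence on the norm, since uniform weak type bounds are governed by the Besicovitch property alone \cite{Al}. A difference between cubes and balls for nondoubling measures was found earlier for the John--Nirenberg inequality \cite{MMNO}.

Several ingredients below have classical sources. The function $h$ is the expected overlap in the random selection of sets used by Lindenstrauss \cite{Li} and by Naor and Tao \cite{NT}. Estimating an overlap function in $L^2$ follows C\'ordoba and Fefferman \cite{CF}, and the pigeonhole step in Lemma \ref{triple} is of Erd\H{o}s--Szekeres type \cite{ES}.

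Section \ref{app} contains applications. The positive results are proved in Section \ref{proofs}, and the examples are constructed in Section \ref{examples}.

\section{\textbf{Applications}}\label{app}

\subsection{Exponential integrability}

The endpoint theorem of \cite{FS} extends to all measures.

\begin{theorem}
Let the norm be polyhedral and $1<q<\infty$. There is $c>0$, independent of $\mu$, such that $\sum_k|f_k|^q\le\chi_U$ implies
\[
\int\Big[\exp\Big(c\sum_k(\M_\mu f_k)^q\Big)-1\Big]d\mu\le\mu(U).
\]
\end{theorem}

\begin{proof}
Let $G=\sum_k(\M_\mu f_k)^q$. Theorem \ref{main} with $p=mq$ gives $\int G^m\,d\mu\le(Cm)^m\mu(U)$ for all integers $m\ge1$. Take $c=1/(2eC)$ and sum the exponential series, using $m^m\le e^mm!$.
\end{proof}

For any other norm, Theorem \ref{counter} shows that $G$ need not belong to $L^s(\mu)$ for any $s>1$, even when $\mu(U)<\infty$.

\subsection{Dual weighted inequalities}

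One may ask whether \eqref{dual} holds for $\M_\mu$ once $\M w$ is replaced by some other weight of comparable size.

\begin{theorem}
Let $1<q,s<\infty$. The norm is polyhedral if and only if the following holds for every Radon measure $\mu$: there is $C$ such that each $0\le w\in L^s(\mu)$ admits $W\ge0$ with $\|W\|_{L^s(\mu)}\le C\|w\|_{L^s(\mu)}$ and
\[
\int(\M_\mu f)^q\,w\,d\mu\le\int|f|^q\,W\,d\mu\qquad\text{for all }f .
\]
In the polyhedral case $C$ can be taken independent of $\mu$.
\end{theorem}

\begin{proof}
By a theorem of Rubio de Francia \cite[Chapter VI, \S5]{GR}, the stated property of $\mu$ is equivalent to \eqref{fs} with $p=qs'$ and $A=C^{1/q}$. Apply Corollary \ref{iff}.
\end{proof}

\subsection{Ratio ergodic averages}

Let $\{T_u\}_{u\in\Z^d}$ be a nonsingular action on a $\sigma$-finite measure space $(X,m)$. Define $\omega_u>0$ by the requirement that $\int (g\circ T_u)\,\omega_u\,dm=\int g\,dm$ for all $g\ge0$. The averages in Hochman's ratio ergodic theorem \cite{Ho} have the maximal function
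\[
\mathcal Af(x):=\sup_{r>0}\frac{\sum_{\|u\|\le r}|f(T_ux)|\,\omega_u(x)}{\sum_{\|u\|\le r}\omega_u(x)} .
\]

\begin{theorem}
If the norm is polyhedral, then $\mathcal A$ is bounded on $L^p(m;\ell^q)$ for all $1<p,q<\infty$, uniformly over all nonsingular actions.
\end{theorem}

\begin{proof}
We use Calder\'on's transference \cite{Ca}. Let $\mathcal A_R$ be the operator restricted to $r\le R$, and put
\[
\Psi=\Big(\sum_k(\mathcal A_Rf_k)^q\Big)^{p/q},\qquad \Phi=\Big(\sum_k|f_k|^q\Big)^{p/q}.
\]
Fix $Z>0$. Set $\mu_x=\sum_u\omega_u(x)\delta_u$ and $f^x(u)=f(T_ux)\chi_{\{\|u\|\le Z+R\}}$. For almost every $x$, the identity $\omega_{u+v}(x)=\omega_v(x)\omega_u(T_vx)$ gives $\mathcal A_Rf(T_vx)\le\M_{\mu_x}f^x(v)$ whenever $\|v\|\le Z$. By Corollary \ref{iff},
\[
\sum_{\|v\|\le Z}\Psi(T_vx)\,\omega_v(x)\lesssim_p\sum_{\|u\|\le Z+R}\Phi(T_ux)\,\omega_u(x).
\]
Integrate in $x$ and divide by the number of lattice points in $B(0,Z)$. Then let $Z\to\infty$, and finally $R\to\infty$.
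\end{proof}

\section{\textbf{Proof of Lemma \ref{cover} and Theorems \ref{carleson}--\ref{anynorm}}}\label{proofs}

\subsection{Proof of Lemma \ref{cover}}

In a polyhedral norm every long sequence contains three points for which the triangle inequality is an equality. We use this in the following form.

\begin{lemma}\label{triple}
Let $B(x_i,r_i)$, $1\le i\le n$, be balls with a common point, not necessarily distinct.
\begin{enumerate}
\item If $n>9^d$, there are $i\ne j$ with $\|x_i-x_j\|+r_i/2\le r_j$.
\item Let the norm be polyhedral and $n>9^d2^{\#L}$. Given any numbers $\rho_1,\dots,\rho_n\ge0$, there are $i\ne j$ with
\[
\|x_i-x_j\|+\rho_i\le r_j\qquad\text{or}\qquad\|x_i-x_j\|<\rho_i .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take the common point to be $0$, so that $u_i:=x_i/r_i$ lies in the unit ball. By a volume comparison, the unit ball is covered by $9^d$ balls of radius $1/4$. Choose one of these containing $u_i$ for the largest number of indices $i$, and discard the other indices. Relabel so that $r_1\ge r_2\ge\cdots$. Since $x_i-x_j=(r_i-r_j)u_i+r_j(u_i-u_j)$, we have
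\begin{equation}\label{nested}
\|x_i-x_j\|\le r_i-r_j/2\qquad\text{for }i<j .
\end{equation}
This proves (1).

In (2) more than $2^{\#L}$ indices remain. For $i<j$ choose $\ell_{ij}\in L$ with $\ell_{ij}(x_i-x_j)=\|x_i-x_j\|$, and let $L_j=\{\ell_{ij}:i<j\}\subset L$. There are $b<c$ with $L_b=L_c$. Then $\ell:=\ell_{bc}$ belongs to $L_b$, so $\ell=\ell_{ab}$ for some $a<b$. By \eqref{nested},
\[
\|x_a-x_b\|+\|x_b-x_c\|=\ell(x_a-x_c)\le\|x_a-x_c\|\le r_a .
\]
Hence either $\|x_b-x_c\|<\rho_b$, or $\|x_b-x_a\|+\rho_b\le r_a$.
\end{proof}

We now prove the two parts of Lemma \ref{cover}. Each produces an exceptional set, and one takes the union of the two. For part (1) let $\rho(x)=r(x)/2$. For part (2) let
\[
\rho(x)=\sup\{s>0:\ \nu(B(x,s))\le\tau\,\nu(B_x)\},
\]
with $\sup\emptyset=0$. This is a Borel function with $\rho\le r$, and
\begin{equation}\label{small}
\nu\{y:\|y-x\|<\rho(x)\}\le\tau\,\nu(B_x).
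\end{equation}
In both cases it suffices to show that $h\ge\tau$ on $B(x,\rho(x))$ for $x$ outside a suitable set.

Define subsets of $D\times D$ by
\[
\mathcal G_1=\{(b,c):\|b-c\|+\rho(b)\le r(c)\},\qquad \mathcal G_2=\{(b,c):\|b-c\|<\rho(b)\}.
\]
Let $\mathcal G=\mathcal G_1$ in part (1) and $\mathcal G=\mathcal G_1\cup\mathcal G_2$ in part (2). Put
\[
H(b):=\int_D\chi_{\mathcal G_1}(b,c)\,\frac{d\nu(c)}{\nu(B_c)},\qquad S:=\{b\in D:H(b)<\tau\}.
\]
If $(b,c)\in\mathcal G_1$, then $B(b,\rho(b))\subset B_c$. Thus $h\ge H(b)$ on $B(b,\rho(b))$, and it remains to estimate $\nu(S)$.

For $z\in\R^d$ define a measure $\omega_z$ on $S$, with total mass $g(z)$, by
\[
d\omega_z(b)=\frac{\chi_{B_b}(z)}{\nu(B_b)}\,d\nu(b).
\]
Then $\int g\,d\nu=\nu(S)$, so $g$ is finite $\nu$-almost everywhere. Let $n$ be the least integer allowed in the corresponding part of Lemma \ref{triple}. If $0<g(z)<\infty$, choose $n$ independent random points with law $\omega_z/g(z)$. Their balls all contain $z$. By Lemma \ref{triple}, some ordered pair of these points, with distinct indices, lies in $\mathcal G$. The union bound gives
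\[
g(z)^2\le n^2\,(\omega_z\otimes\omega_z)(\mathcal G).
\]
Integrating in $z$, we obtain
\[
\int g^2\,d\nu\le n^2\iint_{\mathcal G\cap(S\times S)}\frac{\nu(B_b\cap B_c)}{\nu(B_b)\,\nu(B_c)}\,d\nu(c)\,d\nu(b).
\]
On $\mathcal G_1$ we bound the integrand by $1/\nu(B_c)$, so this part of the integral is at most $\int_SH\,d\nu\le\tau\nu(S)$. On $\mathcal G_2$, which occurs only in part (2), we bound it by $1/\nu(B_b)$, and \eqref{small} again gives at most $\tau\nu(S)$. By the Cauchy--Schwarz inequality,
\[
\nu(S)^2\le\nu(\R^d)\int g^2\,d\nu\le2n^2\tau\,\nu(\R^d)\,\nu(S).
\]
Therefore $\nu(S)\le2n^2\tau\,\nu(\R^d)$. \qed

\subsection{The main estimate}

We treat three situations at once:
\begin{itemize}
\item[(A)] the norm is polyhedral, $\mathcal R=(0,\infty)$ and $N=1$;
\item[(B)] the norm is arbitrary, $\mathcal R=\{2^i:i\in\Z\}$ and $N=1$;
\item[(C)] the norm is arbitrary, $\mathcal R=\mathcal R_K$ and $N=\#K$.
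\end{itemize}
Put $\Lambda:=\log_2(2N)\ge 1$. Since balls are closed, the suprema defining our maximal operators may be taken over rational radii in $\mathcal R$. By monotone convergence we may therefore restrict the radii to a finite set $\mathcal R_0\subset\mathcal R$, provided that the estimates do not depend on $\mathcal R_0$. All radii selected below are then Borel functions of the center.

Let $0<\mu(E)<\infty$ and $\nu=\mu|_E$. After discarding a null set we have $E\subset\supp\nu$. For an integer $j\ge0$, say that a ball $B=B(x,r)$ with $x\in E$ and $r\in\mathcal R_0$ is \emph{of class $(E,j)$} if
\[
2^{-j-1}\mu(B)<\mu(E\cap B)\le2^{-j}\mu(B).
\]
Each such ball has exactly one class. For $x\in E$, let $T_j^Ef(x)$ be the maximum of $\langle f\rangle_B$ over the balls of class $(E,j)$ centered at $x$, or $0$ if there are none. Given $\{f_k\}$, write
\[
F:=\sum_k|f_k|^q,\qquad G_j^E:=\sum_k(T_j^Ef_k)^q .
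\]

\begin{proposition}\label{key}
In each of the situations {\rm(A), (B), (C)}, uniformly in $j$ and $E$,
\begin{align}
\int_EG_j^E\,d\mu&\lesssim2^{-j}\int F\,d\mu,\label{L1}\\
\int_EG_j^E\,d\mu&\lesssim\Lambda\,\mu(E)\,\|\M_\mu F\|_{L^\infty(E,\mu)}.\label{Linf}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1: proof of \eqref{L1}.} We have
\[
T_j^Ef(x)\le2^{-j}\sup_{r>0}\frac1{\nu(B(x,r))}\int_{B(x,r)}|f|\,d\mu .
\]
By \eqref{bes}, $T_j^E$ maps $L^1(\mu)$ to $L^{1,\infty}(\nu)$ with norm at most $C_d2^{-j}$. It also maps $L^\infty(\mu)$ to $L^\infty(\nu)$ with norm at most $1$. Marcinkiewicz interpolation gives $\int_E(T_j^Ef)^q\,d\mu\lesssim2^{-j}\int|f|^q\,d\mu$. Summing over $f=f_k$ proves \eqref{L1}.

\smallskip
\emph{Step 2: a weak form of \eqref{Linf}.} We claim that if $\M_\mu F\le1$ almost everywhere on $E$, then
\begin{equation}\label{weak}
\mu\{x\in E:\ G_j^E(x)>\Lambda t\}\lesssim t^{-1/2}\mu(E)\qquad\text{for all }t>0 .
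\end{equation}
We may assume that $t$ exceeds a large constant depending on $q$. Put $\tau=t^{-1/2}$.

Let $D$ be the set of centers of balls of class $(E,j)$. For $x\in D$ let $B_x=B(x,r(x))$ be the one with the largest radius. Let $h$ be as in Lemma \ref{cover}, and put $\Omega=\{h\ge\tau\}$. Call a ball $B$ of class $(E,j)$ centered at $x$ \emph{inner} if
\[
\nu(B)\le\frac\tau N\,\nu(B_x),
\]
and \emph{outer} otherwise.

Consider the outer balls centered at $x$. They satisfy
\[
\frac{\tau}{2N}\,\mu(B_x)<\mu(B)\le\mu(B_x).
\]
So they fall into at most $2+\log_2(N/\tau)$ groups, within each of which $\mu(B)$ varies by a factor of at most $2$. If $B'$ is the largest ball of a group, then $\langle f_k\rangle_B\le2\langle f_k\rangle_{B'}$ for every $B$ in that group. By Jensen's inequality, $\sum_k\langle f_k\rangle_{B'}^q\le\langle F\rangle_{B'}\le1$. Since $t$ is large, for almost every $x\in D$ we get
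\begin{equation}\label{outer}
\sum_k\max_{B\text{ outer}}\langle f_k\rangle_B^q\le2^q\big(2+\log_2(N/\tau)\big)\le\Lambda t/2 .
\end{equation}

Next we show that there is a set $S$ with $\nu(S)\lesssim\tau\mu(E)$ such that all inner balls centered in $D\setminus S$ are contained in $\Omega$.

In situation (A) this is Lemma \ref{cover}(2). In situation (B) an inner ball is strictly smaller than $B_x$, so its radius is at most $r(x)/2$, and Lemma \ref{cover}(1) applies. In situation (C) the radius of an inner ball is at most $r(x)/2$ unless $x$ belongs to
\[
S_0:=\Big\{x\in D:\ \nu(B(x,r(x)/2))\le\frac\tau N\,\nu(B_x)\Big\}.
\]
A ball of radius $4s$ can be partitioned into at most $17^d$ sets $P$ of diameter at most $s$, and $\nu(B(x,s))\ge\nu(P)$ for $x\in P$. Hence
\[
\int\frac{\nu(B(x,4s))}{\nu(B(x,s))}\,d\nu(x)=\int\!\!\int_{B(z,4s)}\frac{d\nu(x)}{\nu(B(x,s))}\,d\nu(z)\le17^d\mu(E).
\]
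It follows that
\[
\nu(S_0)\le\frac\tau N\sum_{i\in K}\int\frac{\nu(B(x,2^{i+1}))}{\nu(B(x,2^{i-1}))}\,d\nu(x)\le17^d\tau\,\mu(E).
\]
We add $S_0$ to the exceptional set of Lemma \ref{cover}(1), and obtain $S$.

By \eqref{outer}, for almost every $x\in E\setminus S$,
\[
G_j^E(x)\le\Lambda t/2+\sum_k\big(T_j^E(f_k\chi_\Omega)(x)\big)^q .
\]
By \eqref{L1}, the integral over $E$ of the last sum is at most a constant times
\[
2^{-j}\int_\Omega F\,d\mu\le\frac{2^{-j}}\tau\int hF\,d\mu=\frac1\tau\int_D\frac{2^{-j}\mu(B_x)}{\nu(B_x)}\,\langle F\rangle_{B_x}\,d\nu(x)\le\frac2\tau\,\mu(E).
\]
Chebyshev's inequality bounds the left side of \eqref{weak} by a constant times $(\tau+(\tau t)^{-1})\mu(E)=2t^{-1/2}\mu(E)$. This proves the claim.

\smallskip
\emph{Step 3: proof of \eqref{Linf}.} The tail in \eqref{weak} is not integrable. We improve it by applying \eqref{weak} to its own level set. By homogeneity, assume that $\M_\mu F\le1$ almost everywhere on $E$. Fix $t>0$, put
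\[
V=\{x\in E:\ G_j^E(x)>\Lambda t\},\qquad\delta=\mu(V)/\mu(E),
\]
and suppose that $\delta>0$.

Apply \eqref{bes} to the measures $\mu|_V$ and $\mu|_E$ with $\lambda=2C_d/\delta$. This gives $V'\subset V$ with $\mu(V')\ge\mu(V)/2$ such that
\[
\lambda^{-1}\mu(E\cap B)\le\mu(V\cap B)\le\mu(E\cap B)
\]
for every ball $B$ centered in $V'$. If such a ball has class $(E,j)$, then it has class $(V,i)$ for some $i$ with $j\le i<j+1+\log_2\lambda$. Let $m$ be the number of these integers $i$, so that $m\lesssim\log(2/\delta)$. On $V'$ we have $\Lambda t<G_j^E\le\sum_iG_i^V$. Applying \eqref{weak} with $V$ in place of $E$, we get
\[
\tfrac12\mu(V)\le\sum_i\mu\{x\in V:\ G_i^V(x)>\Lambda t/m\}\lesssim m\,(m/t)^{1/2}\mu(V).
\]
Thus $t\lesssim m^3\lesssim\log^3(2/\delta)$, that is, $\delta\le2\exp(-ct^{1/3})$ with $c\gtrsim1$. Integration in $t$ gives \eqref{Linf}.
\end{proof}

\subsection{Proof of Theorem \ref{carleson}}

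With radii restricted to $\mathcal R_0$, almost everywhere on $E$ we have
\[
\sum_k(\M_\mu^{E,\epsilon}f_k)^q\le\sum_{j\ge0}2^{-j\epsilon q}\,G_j^E .
\]
Integrate over $E$ and use \eqref{Linf} in situation (A). \qed

\subsection{Proof of Theorem \ref{main} and Theorem \ref{anynorm}(2), (3)}

We work in any of the three situations and let $G=\sum_k(\M_{\mu,\mathcal R_0}f_k)^q$. Fix $E$ with $0<\mu(E)<\infty$. Put $t_j=2^j\Lambda\mu(E)$ and $\theta_j=F^*(t_j)$, and split
\[
f_k=f_k\chi_{\{F\le\theta_j\}}+f_k\chi_{\{F>\theta_j\}}.
\]
Apply \eqref{Linf} to the first part and \eqref{L1} to the second. Since $\mu\{F>\theta_j\}\le t_j$ and $\Lambda\mu(E)\theta_j=2^{-j}t_jF^*(t_j)$, we get
\[
\int_EG_j^E\,d\mu\lesssim\Lambda\mu(E)\theta_j+2^{-j}\int_{\{F>\theta_j\}}F\,d\mu\le 2^{1-j}\int_0^{t_j}F^*(t)\,dt .
\]
We have $G\le\sum_jG_j^E$ almost everywhere on $E$, and $\sum_{j\ge 0:\,t_j\ge t}2^{-j}\le2\min(1,t_0/t)$. Therefore
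\begin{equation}\label{sets}
\int_EG\,d\mu\lesssim\int_0^\infty F^*(t)\,\min\Big(1,\frac{\Lambda\mu(E)}t\Big)\,dt .
\end{equation}

Now let $w\ge0$. By monotone convergence we may assume that $w$ has bounded support. Apply \eqref{sets} to $E=\{w>\lambda\}$ and integrate in $\lambda$. The identity
\[
\int_0^\infty\min\big(u,\mu\{w>\lambda\}\big)\,d\lambda=\int_0^uw^*(t)\,dt
\]
yields
\begin{equation}\label{rearr}
\int G\,w\,d\mu\lesssim\int_0^\infty F^*(t)\,w^{**}(t/\Lambda)\,dt .
\end{equation}
In situation (A) we have $\Lambda=1$, and this is the first assertion of Theorem \ref{main}.

Let $s=p/q\ge1$. Hardy's inequality gives $\|w^{**}(\cdot/\Lambda)\|_{L^{s'}(0,\infty)}\le s\Lambda^{1/s'}\|w\|_{L^{s'}(\mu)}$. By \eqref{rearr}, H\"older's inequality and duality,
\[
\|G\|_{L^s(\mu)}\lesssim s\,\Lambda^{1/s'}\|F\|_{L^s(\mu)} .
\]
Taking $q$th roots gives \eqref{fs} for $\M_{\mu,\mathcal R}$ with $A\lesssim p^{1/q}\Lambda^{1/q-1/p}$. The situations (A), (B), (C) give the three remaining assertions. \qed

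\subsection{Proof of Theorem \ref{anynorm}(1)}

The case $p=q$ of \eqref{fs} follows from the scalar inequality, uniformly in the measure. We apply it to a different measure. Suppose that $g:=(\sum_k|f_k|^q)^{1/q}$ is in $L^1(\mu)$, and set
\[
d\widetilde\mu=(g+\lambda)\,d\mu,\qquad\varphi_k=\frac{|f_k|}{g+\lambda}.
\]
If $\M_\mu g(x)\le\lambda$, then $\widetilde\mu(B)\le2\lambda\mu(B)$ for every ball $B$ centered at $x$, and so $\M_\mu f_k(x)\le2\lambda\,\M_{\widetilde\mu}\varphi_k(x)$. Since $\mu\le\lambda^{-1}\widetilde\mu$, we obtain
\begin{align*}
\mu\Big\{\sum_k(\M_\mu f_k)^q>\lambda^q,\ \M_\mu g\le\lambda\Big\}
&\le\frac1\lambda\,\widetilde\mu\Big\{\sum_k(\M_{\widetilde\mu}\varphi_k)^q>2^{-q}\Big\}\\
&\lesssim\frac1\lambda\int\frac{g^q}{(g+\lambda)^{q-1}}\,d\mu\le\frac1\lambda\int g\,d\mu .
\end{align*}
The set $\{\M_\mu g>\lambda\}$ is controlled by \eqref{bes}. This proves the weak type estimate. Marcinkiewicz interpolation with the case $p=q$ gives \eqref{fs} for $1<p<q$. \qed

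\section{\textbf{Some examples}}\label{examples}

In this section the norm is not polyhedral.

\subsection{The basic configuration}\label{config}

We shall place points at very different distances from the origin. Near the origin, a ball centered at one of the distant points looks like a half-space. By rotating these half-spaces we arrange that each leaf of a binary tree sees its own ancestors and no other inner vertex. Fix $J\ge1$ and let $n=2^J$.

\smallskip
\emph{Choice of directions.} The norm is differentiable on a dense set. Its derivative $\ell$ at a point $\theta$ of this set has dual norm $1$ and satisfies $\ell(\theta)=\|\theta\|$. If only finitely many derivatives occurred, the norm would equal their maximum and so be polyhedral. Hence there are unit vectors $\theta_1,\dots,\theta_n$ at which the norm has pairwise non-proportional derivatives $\ell_1,\dots,\ell_n$.

Choose a vector $u$ with $\ell_k(u)\ne0$ for all $k$. Replacing $\theta_k$ by $-\theta_k$ if necessary, we may assume that $\ell_k(u)>0$. The functionals $\ell_k/\ell_k(u)$ are distinct, so they take distinct values $s_k$ at some vector $v$. Relabel so that $s_1<\dots<s_n$, and put $s_0=s_1-1$. For $1\le m\le n$ let $v_m$ be the unit vector in the direction of $v-\frac12(s_{m-1}+s_m)u$. Then, for some $0<\gamma\le1$,
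\begin{equation}\label{signs}
\ell_k(v_m)\ge\gamma\quad\text{if }m\le k,\qquad\ell_k(v_m)\le-\gamma\quad\text{if }m>k .
\end{equation}
By differentiability there is $0<\eta\le\gamma/4$ such that, for all $k$,
\begin{equation}\label{taylor}
\big|\,\|\theta_k-z\|-1+\ell_k(z)\big|\le\tfrac\gamma2\|z\|\qquad\text{whenever }\|z\|\le\eta .
\end{equation}

\smallskip
\emph{Choice of points.} Let $\mathcal I$ be the family of the $n-1$ dyadic intervals
\[
I=\{a2^j+1,\dots,(a+1)2^j\}\subset\{1,\dots,n\},\qquad 1\le j\le J,
\]
and write $|I|=2^j$. List the integers $1,\dots,n$ in increasing order. Immediately after each $k$, insert the intervals whose largest element is $k$, shortest first. Let $\pi(k)$ and $\pi(I)$, with values in $\{1,\dots,2n-1\}$, denote the positions in this list. Define
\[
x_k=\eta^{\pi(k)}\theta_k,\qquad y_I=\eta^{\pi(I)}v_{\min I},\qquad
\mu_J=\sum_{k=1}^n\delta_{x_k}+\sum_{I\in\mathcal I}|I|\,\delta_{y_I}.
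\]
For $k\in I$ put $R_{k,I}=\|x_k\|-\frac\gamma3\|y_I\|$. This radius lies between $\|x_k\|/2$ and $\|x_k\|$.

\begin{lemma}\label{tree}
Let $k\in I$. The ball $B(x_k,R_{k,I})$ contains $y_I$ in its interior. The only atoms of $\mu_J$ that it can contain are the $x_l$ with $l\in I$ and the $y_{I'}$ with $k\in I'\subset I$. These have total mass at most $3|I|$.
\end{lemma}

\begin{proof}
If an atom $z$ is listed after $x_k$, then $\|z\|\le\eta\|x_k\|$, and \eqref{taylor} gives
\[
\big|\,\|x_k-z\|-\|x_k\|+\ell_k(z)\big|\le\tfrac\gamma2\|z\| .
\]
Together with \eqref{signs} this shows that $\|x_k-y_I\|\le\|x_k\|-\frac\gamma2\|y_I\|<R_{k,I}$. It also shows that $\|x_k-y_{I'}\|>\|x_k\|$ whenever $\min I'>k$.

If $z$ is listed before $x_k$, then $\|x_k-z\|\ge3\|x_k\|$. If $z$ is listed after $y_I$, then $\|x_k-z\|\ge\|x_k\|-\frac\gamma4\|y_I\|>R_{k,I}$.

So an atom in the ball is listed between $x_k$ and $y_I$, inclusive. If it is $x_l$, then $k\le l\le\max I$. If it is $y_{I'}$, then $\min I'\le k\le\max I'$, so that $I'$ and $I$ are nested. An interval strictly containing $I$ is listed after $I$, hence $I'\subset I$. Finally, $|I|+\sum_{k\in I'\subset I}|I'|\le3|I|$.
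\end{proof}

The sets $Y_j:=\{y_I:|I|=2^j\}$, $1\le j\le J$, are disjoint, and $\mu_J(Y_j)=n$. Lemma \ref{tree} gives
\begin{equation}\label{third}
\M_{\mu_J}\chi_{Y_j}(x_k)\ge1/3\qquad\text{for all }j\text{ and }k .
\end{equation}

\subsection{Proof of Theorem \ref{counter}}

The conclusions of Lemma \ref{tree} are stable under small perturbations. So there is $0<\xi<1/4$ with the following properties. The balls of radius $\xi$ about the atoms of $\mu_J$ are disjoint. For $k\in I$ and $x\in B(x_k,\xi)$, the ball $B(x,R_{k,I})$ contains $B(y_I,\xi)$, and it meets the $\xi$-balls only of atoms allowed by the lemma. All these balls lie in $B(0,1)$. Replace each atom by a nonnegative $C^\infty$ density of the same mass, supported in its $\xi$-ball.

Do this for $J=2^m$, $m=1,2,\dots$, and multiply the $m$th measure by $a_m:=(m^2Jn)^{-1}$. Its total mass becomes $a_mn(J+1)\le2/m^2$. Dilate it, preserving mass, until its density is at most $1$. Translate the resulting configurations so that the images $U_m$ of $B(0,1)$ are disjoint and each bounded set meets only finitely many of them.

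Using a partition of unity, choose a positive, bounded, integrable $C^\infty$ function $\psi$ with $\int_{U_m}\psi\le a_m$ for every $m$. Let $\mu$ be the sum of $\psi\,dx$ and all the measures just constructed. It is finite and has a positive, bounded, smooth density.

In the $m$th configuration, let $E_m$ be the union of the small balls about the points $x_k$. For $1\le j\le2^m$, let $Y_{m,j}$ be the union of the small balls about the points of $Y_j$. The sets $Y_{m,j}$ are compact and pairwise disjoint. The ball associated with $k\in I$ has $\mu$-measure at most $(3|I|+1)a_m\le4|I|a_m$, and it contains the mass $|I|a_m$ placed near $y_I$. Hence $\M_\mu\chi_{Y_{m,j}}\ge1/4$ on $E_m$ for all $1\le j\le2^m$. Since $\mu(E_m)\ge na_m=m^{-2}2^{-m}$, for $q<p<\infty$ we find
\[
\int\Big(\sum_{m,j}(\M_\mu\chi_{Y_{m,j}})^q\Big)^{p/q}d\mu\ge4^{-p}\sum_{m=1}^\infty\frac{2^{m(p/q-1)}}{m^2}=\infty .
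\]
As $\mu$ is finite, the case $p=\infty$ follows. \qed

\subsection{Sharpness of Theorem \ref{anynorm}(3)}\label{sharp}

Take $\mu=\mu_J$ and $f_j=\chi_{Y_j}$ in \eqref{fs}. By \eqref{third} the left side is at least $\frac13J^{1/q}n^{1/p}$, while the norm on the right side is $(Jn)^{1/p}$. Thus
\[
A\ge\tfrac13\,J^{1/q-1/p}.
\]
Only the radii $R_{k,I}\in[\|x_k\|/2,\|x_k\|]$ were used, and they lie in $\mathcal R_K$ for a set $K$ with $\#K\le2n=2^{J+1}$. So the factor $(\log2N)^{1/q-1/p}$ cannot be improved.

For the Euclidean norm with $d\ge2$ we work in a coordinate plane and take
\[
\theta_k=\Big(\cos\frac kn,\ \sin\frac kn\Big),\qquad v_m=\Big(-\sin\frac{m-1/2}n,\ \cos\frac{m-1/2}n\Big).
\]
Then $\ell_k(v_m)=\sin\big((k-m+\frac12)/n\big)$, so \eqref{signs} holds with $\gamma=1/(4n)$. The left side of \eqref{taylor} is at most $\|z\|^2$ for $\|z\|\le1/2$, so we may take $\eta=1/(16n)$. All the radii $R_{k,I}$ lie in $[\eta^{2n}/2,1)$. After a dilation they lie in $[1,R]$ with $R=2(16n)^{2n}$, and $\log\log R$ is comparable to $J$. Together with Theorem \ref{anynorm}(3), this shows that for fixed $1<q<p<\infty$ the worst constant for radii in $[1,R]$ has order $(\log\log R)^{1/q-1/p}$.

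\end{document}
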